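\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cay}{\operatorname{Cay}}

\title{The Hanson--Petridis bound over all finite fields and large cliques in cyclotomic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every clique with at least $4+\sqrt{(q-1)/d+16}$ vertices in the generalized Paley graph $GP(q,d)$ lies in an affine image of a subfield which is itself a clique. Up to an additive constant, this extends the Hanson--Petridis bound to every finite field, with subfields as the only exception. For an arbitrary connection set $S$, we show that the square of the clique number of $\Cay(\F_q^+;S)$ is at most $\max\{27(|S/S|+2),\,k(|S/S|+1)\}$, where $k$ is the largest order of a subfield contained in $(S/S)\cup\{0\}$. Equality holds for infinite families. These results remove the term $\sqrt{q/p}$ from the bounds of Yip, as well as the assumption that $q$ is a non-square. The second follows from a R\'edei-type structure theorem for point sets of any size in $AG(2,q)$.
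\end{abstract}

\maketitle

\section{Introduction}

We fix a prime $p$ and a power $q$ of $p$, and write $\F_q^+$ and $\F_q^*$ for the additive and multiplicative groups of $\F_q$.

For $S\subseteq\F_q^*$ with $S=-S$, the \emph{Cayley graph} $\Cay(\F_q^+;S)$ joins two elements of $\F_q$ when their difference lies in $S$. Its \emph{cliques} are the sets $C$ with $C-C\subseteq S\cup\{0\}$, and its \emph{clique number} $\omega$ is the largest size of a clique. The graph is \emph{cyclotomic} if $S$ is a union of cosets of a subgroup of $\F_q^*$. It is the \emph{generalized Paley graph} $GP(q,d)$ if $S$ is the subgroup of index $d\geq2$, which is then assumed to contain $-1$.

The pigeonhole principle gives $\omega\leq\sqrt q$ whenever $S/S\neq\F_q^*$. Over prime fields, Hanson and Petridis \cite{HP} proved that $\omega=\omega(GP(p,d))$ satisfies
\begin{equation}\label{eq:HP}
\omega(\omega-1)\leq\frac{p-1}{d}.
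\end{equation}
Di Benedetto, Solymosi, and White \cite{DSW} gave a second proof, and lower-order refinements appear in \cite{Kal,CYY}. Over $\F_q$, the auxiliary polynomial of \cite{HP} may vanish identically, because a binomial coefficient may be divisible by $p$. Yip obtained the following substitute.

\begin{thm}[{\cite[Theorem 1.2]{Yip}}]\label{thm:Yip}
If $q$ is an odd power of $p$, $S=-S$, and $S/S\neq\F_q^*$, then $\omega(\Cay(\F_q^+;S))\leq\sqrt{|S/S|}+\sqrt{q/p}$. In particular, $\omega(GP(q,d))\leq\sqrt{q/d}+\sqrt{q/p}$.
\end{thm}

The term $\sqrt{q/p}$ dominates as soon as $d>p$, and the theorem does not cover square $q$. Some correction to \eqref{eq:HP} is needed, because a subfield can be a clique. Accordingly, we let $k(S)$ be the largest order of a subfield $K$ of $\F_q$ with $K^*\subseteq S/S$, and put $k(S)=1$ if there is none. Our main result says that for generalized Paley graphs, subfields are the only obstruction.

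\begin{thm}\label{thm:GP}
Let $q$ be any prime power, let $H$ be a subgroup of $\F_q^*$ containing $-1$, and let $C$ be a clique in $\Cay(\F_q^+;H)$ with $0,1\in C$. If $|C|(|C|-8)\geq|H|$, then the subfield generated by $C$ is also a clique.
\end{thm}

\begin{cor}\label{cor:GP}
Let $k$ be the largest order of a subfield that is a clique in $GP(q,d)$, with $k=1$ if there is none. Then
$$
\omega(GP(q,d))\leq\max\bigg\{k,\ 4+\sqrt{\frac{q-1}{d}+16}\bigg\}.
$$
If $\frac{q-1}{d}\leq(k+1)(k-7)$, then $\omega(GP(q,d))=k$.
\end{cor}

\begin{proof}
The maps $x\mapsto cx+b$, with $c$ a nonzero $d$-th power, are automorphisms of $GP(q,d)$. So we may assume that a maximum clique contains $0$ and $1$. By Theorem~\ref{thm:GP}, either $\omega\leq k$ or $\omega(\omega-8)<(q-1)/d$. Both claims follow.
\end{proof}

This is new already for Paley graphs. If $q$ is a non-square, we get $\omega(GP(q,2))\leq\sqrt{q/2}+O(1)$ with an absolute constant, whereas the error term in \cite{Yip1,Yip} is $O(\sqrt{q/p})$. If $q$ is a square, every clique with at least $4+\sqrt{(q+31)/2}$ vertices lies in an affine image of $\F_{\sqrt q}$. For cliques of size $\sqrt q$ this is Blokhuis' theorem \cite{Blo}; see \cite{Szi99,YipII} for extensions, and \cite{BEHW} for the conjecture that the true threshold is about $\sqrt q/2$. The last part of Corollary~\ref{cor:GP} removes the condition on base-$p$ digits from \cite[Proposition 4.1]{Yip}, at the price of a slightly stronger size assumption. Bounds of a different type for special indices, such as $d=(p-1)/2$, are given in \cite{BCCGX} and can be stronger where they apply.

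For a general connection set there is a second obstruction, namely a subspace over a subfield. The next theorem shows that, up to a constant factor, there is no other.

\begin{thm}\label{thm:Cayley}
Let $q$ be any prime power, let $S\subseteq\F_q^*$ with $S=-S$, and let $C$ be a clique in $\Cay(\F_q^+;S)$ with $0\in C$. If $|C|^2>27(|S/S|+2)$, then there is a subfield $K$ such that the $K$-span $V$ of $C$ satisfies
$$
K^*\subseteq V^*/V^*\subseteq S/S,\qquad |V|^2\leq|K|\,(|S/S|+1).
$$
In particular, $\omega(\Cay(\F_q^+;S))^2\leq\max\big\{27(|S/S|+2),\ k(S)(|S/S|+1)\big\}$.
\end{thm}

The last bound is attained with $k(S)$ equal to any prime power $s\geq29$ and with arbitrarily large $S$; see Example~\ref{ex:sharp}. Under the assumptions of Theorem~\ref{thm:Yip}, the subspace $V$ has size at most $\sqrt{q/p}$. So Theorem~\ref{thm:Cayley} is the stronger result whenever $27(|S/S|+2)\leq q/p$, which is the range where the term $\sqrt{q/p}$ dominates. Outside that range Theorem~\ref{thm:Yip} is already $O(\sqrt{|S/S|})$, and it may be better by a constant factor.

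When $S$ has small multiplicative doubling, subspaces other than subfields can be excluded as well.

\begin{thm}\label{thm:doubling}
Let $q$ be any prime power and let $S\subseteq\F_q^*$ with $S=-S$. Then
$$
\omega(\Cay(\F_q^+;S))\leq\max\Big\{k(S),\ \sqrt{|S/S|+|SSS/SSS|+2}\Big\}.
$$
\end{thm}

In particular, if $S$ is a union of boundedly many cosets of the subgroup of index $d$, then $\omega\leq\max\{k(S),O(\sqrt{q/d})\}$.

Theorem~\ref{thm:Cayley} rests on a result about directions. For a subset $U$ of the affine plane $AG(2,q)$, let $\D_U\subseteq\F_q\cup\{\infty\}$ be the set of slopes of the lines through two points of $U$. When $|U|=q$, a set with few directions is a translate of a subspace over a subfield, by the work of R\'edei \cite{Red}, Blokhuis, Ball, Brouwer, Storme, and Sz\H{o}nyi \cite{BBBSS}, Ball \cite{Ball}, and Sziklai \cite{Szi26}. For smaller sets, Sz\H{o}nyi \cite{Szo} settled the prime case. Fancsali, Sziklai, and Tak\'ats \cite{FST} and Dona \cite{Dona} proved lower bounds over $\F_q$ in terms of auxiliary powers of $p$. Mohammadi \cite{Moh} treated $A\times A$ for $A\subseteq\F_{p^2}$ with $p^{2/3}\ll|A|<p$. We obtain the linear structure for sets of every size; see \cite{CMP} for related results when $U$ is already a subspace.

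\begin{thm}\label{thm:D}
Let $U\subseteq AG(2,q)$ be a non-collinear set containing the origin, with $|U|>27|\D_U|$. Then there is a subfield $K$ of $\F_q$ such that the $K$-span $W$ of $U$ satisfies
$$
\D_W=\D_U,\qquad |W|\leq|K|\,(|\D_U|-1).
$$
\end{thm}

We fall short of the expected statements in two constants. We expect that $|C|(|C|-1)>|H|$ suffices in Theorem~\ref{thm:GP}, which would be the exact analogue of \eqref{eq:HP}, and that $27$ can be replaced by $2$ in Theorem~\ref{thm:D}. We do not prove either.

\medskip

\textbf{Notation.} Differences, products, and ratios of sets are taken elementwise, and $V^*=V\setminus\{0\}$. We write $F$ for the algebraic closure of $\F_q$. Subscripts $x,y$ denote partial derivatives. The degree of a rational function in one variable is the larger of the degrees of its numerator and denominator in lowest terms. The residue of $e$ in $\{0,\dots,P-1\}$ is written $e\bmod P$.

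\textbf{Structure of the paper.} Theorem~\ref{thm:D} is proved in Section~\ref{sec:D}, and Theorems~\ref{thm:Cayley} and~\ref{thm:doubling} in Section~\ref{sec:app}. Section~\ref{sec:GP}, which can be read on its own, contains the proof of Theorem~\ref{thm:GP}.

\section{Point sets determining few directions}\label{sec:D}

To a point $u=(a,b)$ of $U\subseteq AG(2,q)$ we attach the line $\ell_u=x-ay-b$. Let $\Pi(y)$ be the product of $y+d$ over all $d\in\D_U\setminus\{\infty\}$, so that two of these lines can meet only above a root of $\Pi$. We regard $a$ and $b$ as functions on $U$. An identity \emph{holds on $U$} if it is true for every $u\in U$ after the substitution $x=ay+b$. The first lemma is a form of the R\'edei--Sz\H{o}nyi construction \cite{Red,Szo}.

\begin{lem}\label{lem:T}
There is $T\in\F_q[x,y]$ of total degree at most $\deg\Pi$ such that $T=a\Pi$ on $U$.
\end{lem}

\begin{proof}
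Divide $x^q-x$ by $\prod_u\ell_u$ as polynomials in $x$. The remainder has total degree at most $q$ and equals $a(y^q-y)$ on $U$. If $y_0\in\F_q$ and $\Pi(y_0)\neq0$, then $\prod_u\ell_u(x,y_0)$ divides $x^q-x$, so the remainder is divisible by $y-y_0$. Dividing it by $(y^q-y)/\Pi$ gives $T$.
\end{proof}

For the rest of this section, $U$ is as in Theorem~\ref{thm:D} and $N=|\D_U|\geq3$. After enlarging the field and making a linear change of coordinates, we may assume that $\infty\notin\D_U$. Then $\deg\Pi=N$ and the values of $a$ are distinct. Comparing coefficients of $y^N$ in $T=a\Pi$ shows that the homogeneous part of $T$ of degree $N$ is $xy^{N-1}$. Put
$$
f=T/\Pi\in F(y)[x],\qquad n=\deg_xf.
$$
Then $f=a$ on $U$, $f_x\neq0$, and $n\leq N-1$. Also $n\geq2$, since $U$ is not collinear.

We use two facts repeatedly. A polynomial in $F(y)[x]$ of degree less than $|U|$ that vanishes on $U$ is zero. An identity that holds on $U$ may be differentiated with $\partial_y+a\partial_x$, functions on $U$ being treated as constants. Differentiating in $y$ is also the main tool in \cite{BBBSS,Ball}.

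Let $\A$ be the set of functions $\phi\colon U\to F$ that agree on $U$ with some $\Phi\in F(y)[x]$ of degree at most $n$. It contains $1$, $a$, and $b=x-yf$.

\begin{lem}\label{lem:normal}
For $\phi\in\A$ we have $\Phi_x\in F(y)$. There is a unique pair $\lambda\in F(y)$, $\chi\in F(y)[x]$ with $\deg_x\chi\leq n$, $\chi_x=0$, and $\phi=\lambda a+\chi$ on $U$. Both $\lambda$ and $\chi$ are $p$-th powers.
\end{lem}

\begin{proof}
The polynomial $\Phi_y+f\Phi_x$ has degree less than $2n$ and vanishes on $U$, so it is zero. Comparing degrees gives $\Phi_x\in F(y)$. In particular $f_x\in F(y)$, and we must take $\lambda=\Phi_x/f_x$ and $\chi=\Phi-\lambda f$. Differentiating $\phi=\lambda a+\chi$ gives $\lambda'f+\chi_y=0$. Applying $\partial_x$ gives $\lambda'=0$, and hence $\chi_y=0$.
\end{proof}

The \emph{level} of $\phi$ is the largest power $P$ of $p$ such that $\lambda$ and $\chi$ are $P$-th powers. It is infinite if both are constant. The \emph{height} of $\phi$ is the least $j$ such that $\lambda=g_1/g_0$ and $\chi=g_2/g_0$, with $g_0,g_1\in F[y]$ and $g_2\in F[x,y]$ of total degree at most $j$.

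Suppose only that $g_0\phi=g_1a+g_2$ on $U$, with $g_0\neq0$, $\deg_xg_2\leq n$, and total degrees at most $j$. Then $(g_2)_x\in F[y]$ by Lemma~\ref{lem:normal}, and the triple
$$
\big(g_0T_x,\ g_1T_x+(g_2)_x\Pi,\ g_2T_x-(g_2)_xT\big)
$$
shows that
\begin{equation}\label{eq:height}
\text{$\phi$ has height at most $j+N$.}
\end{equation}
In particular, $b=-ya+x$ has height at most $N+1$. Its level is finite because $U$ is not collinear.

\begin{lem}\label{lem:root}
Suppose that some $\phi\in\A$ has finite level $P$ and height at most $4N$. Then $\bar a=a^{1/P}$ satisfies
\begin{equation}\label{eq:abar}
\Delta\bar a=Ga+\Lambda\quad\text{on }U,
\end{equation}
where $\Delta,G\in F[y]$ and $\Lambda\in F[x,y]$ have total degree at most $8N/P$, $\Delta\neq0$, and $\deg_x\Lambda<n$. In particular, $\bar a\in\A$.
\end{lem}

\begin{proof}
Taking $P$-th roots gives $g_0\phi^{1/P}=g_1\bar a+g_2$ on $U$, with total degrees at most $4N/P$ and $\deg_xg_2\leq n/P$. Divide by $g_0$ and differentiate. We obtain \eqref{eq:abar} with
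$$
\Delta=g_0'g_1-g_0g_1',\qquad G=g_0(g_2)_x,\qquad\Lambda=g_0(g_2)_y-g_0'g_2.
$$
If $\Delta=0$, then $Gf+\Lambda=0$, so $G=\Lambda=0$ by comparing degrees in $x$. Then $g_1/g_0$ and $g_2/g_0$ are $p$-th powers, contrary to the choice of $P$. Hence $\Delta\neq0$.

It remains to show that $G\in F[y]$. If not, the curve $(g_2)_x=0$ has an irreducible component $Z$ on which $y$ is not constant. Its degree is $\zeta\leq2N$. Below, $v$ runs over the valuations at the places of $Z$ centered in the affine plane. By B\'ezout's theorem, the valuations of a polynomial of degree $j$ that is nonzero on $Z$ sum to at most $j\zeta$. The lines $\ell_u$ have distinct slopes, so all but at most $\zeta$ of them miss the points of $Z$ at infinity. For each of these \emph{good} lines, $\sum_vv(\ell_u)=\zeta$.

First we bound the contribution of a single good line. On $Z$, the function $\Lambda-\bar a\Delta$ is a multiple of $\ell_u$ by \eqref{eq:abar}. Also $T-a\Pi=\ell_uT_u$, where $T_u\equiv T_x\pmod{\ell_u}$. Consider
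$$
\Omega=T\Delta^P-\Pi\Lambda^P=\Delta^P\ell_uT_u-\Pi(\Lambda-\bar a\Delta)^P.
$$
If $\Omega$ is nonzero on $Z$, then $v(\ell_u)\leq v(\Omega)$. If it vanishes on $Z$, then $v(\Delta^PT_u)\geq(P-1)v(\ell_u)$, so $v(\ell_u)\leq v(\Delta^PT_x)$. In that case we replace $\Omega$ by $\Delta^PT_x\in F[y]\setminus\{0\}$. Either way, $\Omega$ is nonzero on $Z$, has degree at most $9N$, and satisfies $v(\ell_u)\leq v(\Omega)$ for all good $u$ and all $v$.

Next we bound the number of lines through a point $(x_0,y_0)$ of $Z$. Let $j$ be the multiplicity of $y_0$ as a root of $\Delta$. If $j=0$, then $\bar a=\Lambda(x_0,y_0)/\Delta(y_0)$, so there is at most one such line. If $j\geq1$, substitute $x=x_0+a(y-y_0)$ in \eqref{eq:abar} and compare coefficients of $(y-y_0)^j$. This expresses $a^{1/P}$ as a fixed polynomial in $a$ of degree at most $j+1$. So there are at most $P(j+1)\leq2Pj$ such lines.

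The difference of two lines through $(x_0,y_0)$ is a nonzero constant multiple of $y-y_0$. So at a place centered there, all of them but one satisfy $v(\ell_u)\leq v(y-y_0)$. Therefore
$$
\sum_{u\text{ good}}v(\ell_u)\leq v(\Omega)+2P\,v(\Delta).
$$
Summing over $v$ gives $(|U|-\zeta)\zeta\leq25N\zeta$. Thus $|U|\leq27N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\A_0$ be the set of elements of $\A$ of height at most $4N$, and let $P$ be the least level of an element of $\A_0$. It is finite because $b\in\A_0$, so Lemma~\ref{lem:root} applies. If $\phi=\lambda a+\chi\in\A$ has level at least $P$, then
$$
\phi^{1/P}=\lambda^{1/P}\bar a+\chi^{1/P}\in\A.
$$
If moreover $\phi\in\A_0$, then \eqref{eq:height} and \eqref{eq:abar} show that $\phi^{1/P}$ has height at most $12N/P+N$. Put $\A_1=\A_0$ if $P\geq4$. Otherwise $P=p$, and we put $\A_1=\A$. In both cases $\A_1$ contains $1,a,b$, is closed under $P$-th roots, and consists of elements of level at least $P$.

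Let $L$ be an algebraic closure of $F(y)$, and let $\mathcal B$ be the $L$-span of $\A_1$ in the space of functions $U\to L$. It is closed under $P$-th roots and has finite dimension, so it is also closed under $P$-th powers. We identify its elements with polynomials in $L[x]$ of degree at most $n$. Note that $x=ay+b\in\mathcal B$.

Writing $b=\lambda a+\chi$ gives $f=(x-\chi)/(y+\lambda)\in Lx+L[x^P]$. Hence every element of $\mathcal B$ has the form $cx+\Phi_1^P$, and then $\Phi_1\in\mathcal B$. Let $K=\F_P$. By induction on the degree, every element of $\mathcal B$ is a constant plus a $K$-linear polynomial $\sum_jc_jx^{P^j}$. In particular, $n$ is a power of $P$. So the function $x^{Pn}$ lies in $\mathcal B$, say $x^{Pn}=\Phi$ on $U$. As $U$ contains the origin, the constant terms of $f$ and $\Phi$ vanish.

By $K$-linearity, both $x^{Pn}=\Phi$ and $T=a\Pi$ hold on the $K$-span $W$ of $U$. The first identity gives $|W|\leq Pn\leq|K|(N-1)$. Now let $(a,b)\in W$ be nonzero, and recall that $T(0,y)=0$. If $a=0$, then $T(b,y)=0$, and the coefficient of $y^{N-1}$ gives $b=0$, which is absurd. So $a\neq0$, and setting $y=-b/a$ gives $\Pi(-b/a)=0$. Thus $\D_W=\D_U$.

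Finally, return to the original coordinates and take linearly independent $u_1,u_2\in U$. For each $c\in K$, the direction of $u_1+cu_2$ is defined over $\F_q$. Hence $K\subseteq\F_q$.
\end{proof}

\section{Applications to clique number of Cayley graphs}\label{sec:app}

As in \cite{DSW,Yip}, the link with directions is that a clique $C$ satisfies $\D_{C\times C}\subseteq(S/S)\cup\{0,\infty\}$.

\begin{proof}[Proof of Theorem~\ref{thm:Cayley}]
Apply Theorem~\ref{thm:D} to $U=C\times C$. The $K$-span of $U$ is $V\times V$, and its nonzero finite directions form the set $V^*/V^*$, which contains $K^*$.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $s\geq29$ be a power of $p$, let $j\geq1$, and let $\ell$ be a prime with $p^\ell>s^{2j}$. Put $q=s^\ell$ and write $\F_q=\F_s(\vartheta)$. Let $V$ be the $\F_s$-span of $1,\vartheta,\dots,\vartheta^{j-1}$, and let $S=V^*$. Then $\omega(\Cay(\F_q^+;S))=s^j$.

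Each nonzero pair of polynomials is uniquely a monic polynomial times a coprime pair. So the number of coprime pairs over $\F_s$ of degree less than $j$ is $(s^{2j}-1)-s(s^{2j-2}-1)=(s-1)(s^{2j-1}+1)$. Since $\ell>2j$, it follows that $|S/S|=s^{2j-1}-1$. Every subfield of $\F_q$ not contained in $\F_s$ has at least $p^\ell$ elements, so $k(S)=s$. Thus $\omega^2=k(S)(|S/S|+1)$, and Theorem~\ref{thm:Cayley} holds with equality.
\end{ex}

The next proof passes from a clique to its set of inverses, an idea used in \cite{YipII} for cliques of size $\sqrt q$.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Put $N=|S/S|+1$ and $N'=|SSS/SSS|+1$, and let $C$ be a clique of size $m$ with $m^2>N+N'$. Scaling $S$ does not change $N$, $N'$, or $k(S)$, so we may assume that $0,1\in C$.

Apply Lemma~\ref{lem:T} to $C\times C$. Here $\Pi=y\Pi_1$ with $\Pi_1(0)\neq0$. For $b\in C$, the polynomial $T-(x-b)\Pi_1$ vanishes on the $m$ lines $x=ay+b$ with $a\in C$, so it is divisible by their product. Setting $y=0$, we see that $g(x)=x-T(x,0)/\Pi_1(0)$ satisfies
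$$
\deg g\leq N,\qquad g\equiv b\pmod{(x-b)^m}\quad(b\in C).
$$

The set $\{0\}\cup\{1/a:a\in C\setminus\{0\}\}$ has its nonzero differences in $S/(SS)$. So it has an analogous polynomial $\tilde g$ of degree at most $N'$. The Laurent polynomial $g(x)\tilde g(1/x)-1$ has exponents between $m-N'$ and $N-m$, and it vanishes to order at least $m$ at $m-1$ nonzero points. Hence it is zero, and $g$ is a monomial.

The same argument applied to $C-1$ shows that $g(x+1)-1$ is a monomial. Thus $g=x^j$ and $(x+1)^j=x^j+1$, so $j$ is a power of $p$ with $m\leq j\leq N$. Since $b^j=b$ on $C$, the clique lies in a subfield $K$ of $\F_q$ with $|K|\leq N<m^2$. By the pigeonhole principle, $C\times C$ determines every direction over $K$. Hence $K^*\subseteq S/S$ and $m\leq k(S)$.
\end{proof}

\section{Large cliques in generalized Paley graphs}\label{sec:GP}

Theorem~\ref{thm:GP} follows quickly from the next proposition.

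\begin{prop}\label{prop:main}
Let $h$ be a positive integer prime to $p$. Let $C\subseteq F$ be a set of size $m$ with $0,1\in C$, such that $(a-b)^h=1$ for all distinct $a,b\in C$. If $h\leq m(m-8)$, then $C$ lies in a field with at most $2h$ elements.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:GP}]
Let $K$ be the subfield generated by $C$, and apply Proposition~\ref{prop:main} with $h=|H\cap K|$. Then $|K^*|<2h$. Since $h$ divides $|K^*|$, we get $K^*\subseteq H$.
\end{proof}

We keep the assumptions of Proposition~\ref{prop:main} from now on. Note that $h\geq m-1$. Put $\Gamma(w)=\prod_{a\in C}(w-a)$. Expansions at a point $b\in C$ are written in terms of $\eps=x-b$.

The plan is as follows. We first construct a polynomial $R(z,w)$ that interpolates the powers $(z-a^Q)^E$, for a suitable power $Q$ of $p$. From $R$ we extract a rational function $\xi$ that fixes $C$ pointwise, and we determine its degree exactly. Finally we show that $\xi=x^Q$. A model to keep in mind is $C=\F_Q$ and $h=e(Q-1)$, where $R=(z-w)^e$.

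We need the following standard count of ramified fibers.

\begin{lem}\label{lem:disc}
Let $\pi\in F[z,w]$ be irreducible, of degree $E$ in $z$ and $n$ in $w$, with $\partial_w\pi\neq0$. Let $z_1,z_2,\dots$ be distinct points such that $\pi(z_j,w)$ has degree $n$ and $n_j$ distinct roots. Then $\sum_j(n-n_j)\leq2E(n-1)$.
\end{lem}

\begin{proof}
The discriminant of $\pi$ in $w$ is nonzero and has degree at most $2E(n-1)$. It vanishes to order at least $n-n_j$ at $z_j$, because the Sylvester matrix of $\pi$ and $\partial_w\pi$ has corank at least $n-n_j$ there.
\end{proof}

\subsection{The auxiliary polynomial}

\begin{lem}\label{lem:R}
There are positive integers $e,E,\mu,t$ and a power $Q$ of $p$ such that
$$
h+e=EQ,\quad e=\mu Q-t,\quad t<Q,\quad e(m-1)\leq h,\quad E<\mu m,\quad p\nmid e\mu\tbinom E\mu,
$$
together with a polynomial $R\in F[z,w]$ that has the following properties.
\begin{enumerate}[(a)]
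\item We have $\deg_zR\leq E$ and $\deg_wR=e$, and the coefficient of $w^e$ is $(-1)^e$. If $P\mid Q$ and $w^i$ occurs in $R$, then $i\bmod P\leq e\bmod P$.
\item For $a,b\in C$, we have $R(z,a)=(z-a^Q)^E$ and $R(b^Q,w)=(b-w)^e$.
\item The polynomial $\Phi(x)=R(x^Q,x)$ has degree at most $h+e$. At each $b\in C$ it equals $c\,\eps^e(1+O(\eps^t))$ with $c\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $e\geq0$, let $\rho_e(x,w)$ be the remainder of $(x-w)^{h+e}$ on division by $\Gamma(w)$. It has total degree at most $h+e$, and $\rho_e(x,a)=(x-a)^{h+e}$ for $a\in C$. Choose the least $e$ with $\deg_w\rho_e\leq e$, and write $\rho=\rho_e$. Then $1\leq e\leq m-1$. The polynomial $\Phi(x)=\rho(x,x)$ is nonzero, since otherwise $\rho_{e-1}=\rho/(x-w)$ would contradict minimality.

Fix $b\in C$ and write $\rho(b+\eps,w)=\sum_j\eps^j\rho_{b,j}(w)$. Then $\rho_{b,j}(a)=\binom{h+e}j(b-a)^{e-j}$ for $a\in C\setminus\{b\}$, and $\rho_{b,j}(b)=0$ for $j<h+e$. Therefore
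\begin{equation}\label{eq:jet}
\rho_{b,j}(w)=\binom{h+e}j(b-w)^{e-j}\qquad(0\leq j<e).
\end{equation}
So $\Phi$ vanishes to order at least $e$ on $C$, and $em\leq h+e$. This gives $e(m-1)\leq h$, and hence $e\leq m-8$ and $h+e<m(m-1)$.

For $e\leq j\leq m-2$, the polynomial $(b-w)^{j-e}\rho_{b,j}(w)-\binom{h+e}j$ has degree at most $m-2$ and has $m-1$ roots, so it is zero. Setting $w=b$, we find that in $F$,
\begin{equation}\label{eq:gap}
\binom{h+e}j=0\quad\text{and}\quad\rho_{b,j}=0\qquad(e\leq j\leq m-2).
\end{equation}
By \eqref{eq:jet} and \eqref{eq:gap}, $\Phi=-\binom{h+e-1}{e-1}\eps^e+O(\eps^{m-1})$. Since $\deg\Phi<m(m-1)$, the coefficient $\binom{h+e-1}{e-1}$ is nonzero in $F$.

Now $e\binom{h+e}e=(h+e)\binom{h+e-1}{e-1}$ shows that $p\mid h+e$, and so $p\nmid e$. Write $h+e=EQ$ with $Q$ a power of $p$ and $p\nmid E$, and write $e=\mu Q-t$ with $0<t<Q$. Lucas' theorem gives $p\nmid\binom{E-1}{\mu-1}$. Hence $p$ does not divide $\mu\binom E\mu=E\binom{E-1}{\mu-1}$. As $\binom{h+e}{\mu Q}\equiv\binom E\mu\pmod p$, we get $\mu Q\geq m-1$ from \eqref{eq:gap}. Thus $E<\mu m$.

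By Lagrange interpolation, $\rho(x,w)=R(x^Q,w)$ with $\deg_zR\leq E$. Equation \eqref{eq:jet} becomes
$$
R(b^Q+\eta,w)=\sum_{j<\mu}\binom Ej\eta^j(b-w)^{e-jQ}+O(\eta^\mu).
$$
This gives (b) and (c). A polynomial in $z$ of degree less than $\mu m$ is determined by its expansions modulo $\eta^\mu$ at the $m$ points $b^Q$. Applying this to the coefficient of each $w^i$ gives (a).
\end{proof}

Since $h+e\leq2h$, it suffices to put $C$ in a field with at most $EQ$ elements.

\begin{lem}\label{lem:bigQ}
Proposition~\ref{prop:main} holds if $Q\geq2m$.
\end{lem}

\begin{proof}
Here $2E<m$ and $e<Q$. By (a), $R$ has an irreducible factor $\pi$ that is monic in $w$. Write $\pi=\pi_0(z,w^P)$, with $P$ a power of $p$ as large as possible, and let $n$ be the degree of $\pi_0$ in its second variable. By (b), each $\pi_0(b^Q,\cdot)$ has a single root. Lemma~\ref{lem:disc} gives $m(n-1)\leq2E(n-1)$, so $n=1$.

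Thus $\pi=w^P-g(z)$ with $g(b^Q)=b^P$ for $b\in C$. Moreover $g(z)-a^P$ divides $(z-a^Q)^E$ for $a\in C$. Taking $a=0$ and $a=1$ gives $g=z^j$ and $z^j-1=(z-1)^j$. So $j\leq E$ is a power of $p$. Since $P\leq e<Q$, we conclude that $C\subseteq\F_{Qj/P}$.
\end{proof}

From now on we assume that $Q<2m$. Put
$$
r=Q-t,\qquad\kappa=m-e\geq8,\qquad\delta=\mu Q-m,\qquad\text{so that}\quad t=\delta+\kappa.
$$
By (c), we can write $\Phi=\Gamma^eW$ with $W$ coprime to $\Gamma$ and
\begin{equation}\label{eq:W}
\deg W\leq h+e-em<(\kappa-7)m.
\end{equation}

For $b\in C$, let $T_b(w)$ be the coefficient of $\eta^\mu$ in $R(b^Q+\eta,w)$, divided by $\binom E\mu$. By (a) and (b), $\deg T_b<e$ and $T_b(a)=(b-a)^{-t}$ for $a\in C\setminus\{b\}$. Hence there is a nonzero polynomial $\Theta_b$ with
\begin{equation}\label{eq:Thetab}
1-(b-w)^tT_b(w)=\frac{\Gamma(w)\Theta_b(w)}{w-b},\qquad\deg\Theta_b\leq\delta.
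\end{equation}
In particular $\delta\geq0$. We also put
$$
\Xi_b(w)=(b-w)^r-(b-w)^QT_b(w)=-(b-w)^{r-1}\Gamma(w)\Theta_b(w).
$$
This polynomial vanishes on $C$ and has degree less than $3m$. Its exponents satisfy the restriction in (a).

\subsection{A rational function fixing the clique}

Let $\Theta$ be the product of $x-x_0$ over the distinct roots $x_0$ of $W$ whose multiplicity is prime to $p$. Put $\Psi=\Gamma\Theta$ and $\theta=\deg\Theta/m$, so that $\theta<\kappa-7$. Then $\Phi'/(e\Phi)=B/\Psi$, where $B$ is a polynomial coprime to $\Psi$ with $\deg B<\deg\Psi$. Define
$$
\xi=x-\frac{e\Phi}{\Phi'}=\frac AB,\qquad\text{where}\quad\Psi=Bx-A.
$$
Then $\deg\xi\leq(1+\theta)m$, and (c) gives
\begin{equation}\label{eq:contact}
\xi=b+O(\eps^{t+1})\qquad\text{at each }b\in C.
\end{equation}

For $l\geq1$, put
$$
\sigma_l=\sum_{a\in C}\frac1{\Gamma'(a)(x-a)^l},\qquad V_l=\Gamma^l\sigma_l.
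$$
Up to sign, $\sigma_l$ is the $(l-1)$-st Hasse derivative of $1/\Gamma$. So it vanishes to order at least $m+l-1$ at infinity, and $V_l$ is a nonzero polynomial of degree at most $(l-1)(m-1)$.

\begin{lem}\label{lem:rec}
For every integer $l$ with $\delta<l\leq t-\theta$, we have $\Theta V_{l+1}=BV_l$. Consequently, with $\nu=\kappa-\lceil\theta\rceil\geq7$, we have $\Theta^\nu\mid V_{\delta+1}$ and $\nu\theta\leq\delta$.
\end{lem}

\begin{proof}
By \eqref{eq:Thetab}, $1/\Gamma=\Theta_b/\eps+O(\eps^{t-1})$ at $b$. Here $\Theta_b/\eps$ is a multiple of $1/\eps$ plus a polynomial of degree less than $\delta$. So for $l>\delta$,
$$
\sigma_l=\Gamma'(b)^{-1}\eps^{-l}+O(\eps^{t-l}).
$$
Together with \eqref{eq:contact}, this shows that
$$
\Theta V_{l+1}-BV_l=B\,\Gamma^l\big((x-\xi)\sigma_{l+1}-\sigma_l\big)
$$
vanishes to order at least $t$ on $C$. Its degree is at most $\theta m+l(m-1)<tm$, so it is zero. There are $\nu$ admissible values of $l$, whence $\Theta^\nu V_{\delta+1+\nu}=B^\nu V_{\delta+1}$. Finally, $B$ is coprime to $\Theta$ and $\deg V_{\delta+1}\leq\delta m$.
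\end{proof}

Write $\xi=\psi(x^{Q_1})$, where $Q_1$ is a power of $p$ and $\psi'\neq0$. Then $A=A_1(x^{Q_1})$ and $B=B_1(x^{Q_1})$, with $\psi=A_1/B_1$ in lowest terms.

\begin{lem}\label{lem:level}
We have $Q_1>t$.
\end{lem}

\begin{proof}
The polynomial $A_1'B_1-A_1B_1'$ is nonzero and has degree less than $2(1+\theta)m/Q_1$. By \eqref{eq:contact}, it vanishes to order at least $\lfloor t/Q_1\rfloor$ at each $b^{Q_1}$. If $Q_1\leq t$, this order exceeds $t/(2Q_1)$. Then $t<4+4\theta\leq4+\delta$ by Lemma~\ref{lem:rec}, which contradicts $t\geq\delta+8$.
\end{proof}

Let $Q_0$ be the least power of $p$ exceeding $t$. It divides both $Q$ and $Q_1$. The next lemma is the key step.

\begin{lem}\label{lem:key}
The polynomial $\Theta$ divides $\Theta_b$ for every $b\in C$.
\end{lem}

\begin{proof}
Consider $\Upsilon=\Phi/\Psi^e=W/\Theta^e$. By Lemma~\ref{lem:level}, $\Psi'=B$, so $\Upsilon'=0$. Also $\Psi=B(b)\eps+O(\eps^{t+1})$ at each $b\in C$, so $\Upsilon$ is a nonzero constant plus $O(\eps^t)$ there.

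Let $P$ be the largest power of $p$ such that $P\leq Q_0$ and $\Upsilon$ is a $P$-th power. Then $P\geq p$. Put
$$
i=e\bmod P\geq1,\qquad g=P-i=t\bmod P.
$$
Then $W=\Theta^iW_1^P$ for some polynomial $W_1$, and \eqref{eq:W} gives
\begin{equation}\label{eq:itheta}
i\theta<\kappa-7.
\end{equation}

Write $\Xi_b(w)=X_b(w,w^P)$, where $X_b$ has degree at most $i$ in its first variable. It suffices to show that
\begin{equation}\label{eq:goal}
X_b(\xi(x),x^P)=0.
\end{equation}
Indeed, a root $x_0$ of $\Theta$ satisfies $\xi(x_0)=x_0$, so \eqref{eq:goal} gives $\Xi_b(x_0)=0$. Then $\Theta_b(x_0)=0$ because $x_0\notin C$, and $\Theta$ is squarefree.

Now $B^iX_b(\xi,x^P)$ is a polynomial in $x^P$ that vanishes on $C$, and its degree in $x$ is less than $i(1+\theta)m+3m$. So \eqref{eq:goal} holds if $g\geq i\theta+3$. We may therefore assume that
\begin{equation}\label{eq:g}
g<i\theta+3<\kappa.
\end{equation}
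We will show that this forces $i=1$ and $P>7$.

By \eqref{eq:g} we have $g\neq t$, so $P<Q_0$. Hence $\Upsilon_1=\Upsilon^{1/P}=W_1\Theta^{-(e-i)/P}$ has nonzero derivative. The polynomial $W_1\Theta\Upsilon_1'/\Upsilon_1$ has degree less than $\deg W_1+\theta m$. On $C$ it vanishes to order at least $\lceil t/P\rceil-1=(t-g)/P$. With \eqref{eq:W}, we get $t-g<\kappa-7-i\theta+P\theta$, that is,
\begin{equation}\label{eq:fail}
\delta+7<g(1+\theta).
\end{equation}
By \eqref{eq:g}, the right side is less than $P\theta+3$. So $P\theta>\delta$, and therefore
\begin{equation}\label{eq:nodiv}
\Theta^P\nmid V_{\delta+1}.
\end{equation}
By Lemma~\ref{lem:rec}, this gives $P>\nu\geq7$.

Suppose that $g\geq\theta$. Then $l=t-g$ is a multiple of $P$ with $\delta<l\leq t-\theta$. So $V_l$ is a $P$-th power, and it is divisible by $\Theta$ by Lemma~\ref{lem:rec}. Hence $\Theta^P\mid V_l$. But $\Theta^{l-\delta-1}V_l=B^{l-\delta-1}V_{\delta+1}$, which contradicts \eqref{eq:nodiv}.

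Thus $g<\theta$. Lemma~\ref{lem:rec} and \eqref{eq:fail} now give $\nu\theta\leq\delta<\theta(1+\theta)$. Hence $\kappa-\theta-1<\nu<1+\theta$, and so $\kappa<2\theta+2$. By \eqref{eq:itheta}, $i=1$.

We can now write $\Xi_b=X_{b,0}+wX_{b,1}$, where $X_{b,0},X_{b,1}\in F[w^P]$ have degree less than $3m$ in $w$. Take $w=x$. Since $\Xi_b=(-\eps)^r+O(\eps^Q)$ at $b$ and $r\equiv1\pmod P$, we have
$$
X_{b,1}=\pm\eps^{r-1}+O(\eps^Q),\qquad X_{b,0}+bX_{b,1}=O(\eps^Q).
$$
So $\xi_b=-X_{b,0}/X_{b,1}$ equals $b+O(\eps^{t+1})$ at $b$. For $b,b'\in C$, the polynomial $X_{b,0}X_{b',1}-X_{b,1}X_{b',0}\in F[x^P]$ vanishes on $C$ and has degree less than $6m<Pm$. Hence it is zero, and $\xi_b$ does not depend on $b$. Then $\xi_b-\xi$ vanishes to order at least $t+1$ at every point of $C$, while its degree is less than $(4+\theta)m<tm$. So $\xi_b=\xi$, which is \eqref{eq:goal}.
\end{proof}

By Lemma~\ref{lem:key}, $m\leq\deg\Psi\leq m+\delta=\mu Q$. Since $A,B\in F[x^p]$, we have $\deg\Psi=\max\{\deg A,\deg B+1\}$. Thus $\deg\xi$ is a multiple of $Q_0$ with $\mu Q-Q_0<m-1\leq\deg\xi\leq\mu Q$. It follows that
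\begin{equation}\label{eq:deg}
\deg\xi=\deg A=\mu Q>\deg B.
\end{equation}
As $p\nmid\mu$, we get $Q_1\mid Q$. Put $s=Q/Q_1$ and $M=\deg\psi=\mu s$.

\subsection{Completion of the proof}

If $M=1$, then $Q_1=Q$, and by \eqref{eq:deg} $\psi$ is a polynomial of degree one. It fixes $0$ and $1$, so $\xi=x^Q$. Thus $C\subseteq\F_Q$, and Proposition~\ref{prop:main} is proved. It remains to rule out $M\geq2$.

\begin{lem}
We have $M=1$.
\end{lem}

\begin{proof}
Suppose that $M\geq2$. Put $r_1=Q_1-t$, so that $e=r_1+(M-1)Q_1$, and put $y_a=a^{Q_1}$ for $a\in C$. By (a), $R(z,w)=R^*(z,w,w^{Q_1})$, where $R^*$ has degree at most $r_1$ in its second variable and at most $M-1$ in its third. Define
$$
\hat R(z,y)=B_1(y)^{r_1}R^*(z,\psi(y),y).
$$
This is a polynomial of degree at most $\hat e=Mr_1+M-1$ in $y$, and
\begin{equation}\label{eq:room}
m-\hat e=M(\kappa-1)+(M-1)\delta+1>7M.
\end{equation}
Since $\psi(y_a)=a$, property (b) gives, for $a,b\in C$,
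$$
\hat R(z,y_a)=B_1(y_a)^{r_1}(z-y_a^s)^E,\qquad\hat R(b^Q,y)=(bB_1-A_1)^{r_1}(y_b-y)^{M-1}.
$$

\emph{Removing the low digits of $E$.} Let $Q_2$ be the least power of $p$ with $\hat e+sQ_2\geq m$. We claim that for every power $P\leq Q_2$ of $p$,
$$
\hat R(z,y)=(z-y^s)^{E\bmod P}R_P(z^P,y)
$$
for some polynomial $R_P(\zeta,y)$. This is clear for $P=1$. Assume it for some $P<Q_2$, and put $E_P=\lfloor E/P\rfloor$. Then $R_P(\zeta,y_a)$ is a constant multiple of $(\zeta-y_a^{sP})^{E_P}$. So
$$
(\zeta-y^{sP})\,\partial_\zeta R_P-E_PR_P
$$
vanishes at the $m$ values $y=y_a$. Its degree in $y$ is at most $\hat e+sP<m$, so it is zero. Hence $R_P$ is $(\zeta-y^{sP})^{E_P\bmod p}$ times a polynomial in $\zeta^p$ and $y$, which proves the claim.

Write $E=E^-+Q_2E^+$ with $0\leq E^-<Q_2$. Put $Y=R_{Q_2}$ and $\zeta_b=b^{QQ_2}$. By \eqref{eq:room}, $Q_2>7\mu$. So $E^+<m/7$, because $E<\mu m$. Also $E^-\geq\mu$, by Lucas' theorem and $p\nmid\binom E\mu$. Thus $v=sE^--M+1\geq1$. For each $b\in C$ we now have
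\begin{equation}\label{eq:fibers}
Y(\zeta,y_b)=c_b(\zeta-\zeta_b)^{E^+},\qquad Y(\zeta_b,y)=\frac{(bB_1-A_1)^{r_1}}{(y_b-y)^v},
\end{equation}
with $c_b\neq0$. These two polynomials have degrees $E^+$ and $Mr_1-v$, which are also upper bounds for $\deg_\zeta Y$ and $\deg_yY$. So every factor of $Y$ keeps its degree under both specializations.

\emph{Counting ramification.} Call $b\in C$ \emph{good} if $bB_1-A_1$ has $M$ distinct roots. Since $\psi'\neq0$, at most $2M-2$ points are not good. As $Q_1\geq9$ and $(M-1)Q_1<m$, the number $m_0$ of good points exceeds $7m/9$. Hence
\begin{equation}\label{eq:small}
2E^+<\tfrac25m_0.
\end{equation}
For good $b$, the polynomial $Y(\zeta_b,y)$ has $M-1$ roots other than $y_b$, each of multiplicity $r_1$. The multiplicity of $y_b$ is smaller than $r_1$.

Let $\pi$ be an irreducible factor of $Y$. It involves $\zeta$, because the polynomials $bB_1-A_1$ are pairwise coprime. By \eqref{eq:fibers}, it therefore vanishes at $(\zeta_b,y_b)$ for every $b\in C$, and so it involves $y$ too. Write $\pi=\pi_0(\zeta,y^{P_\pi})$, with $P_\pi$ a power of $p$ as large as possible. Let $E_\pi$ and $n_\pi$ be the degrees of $\pi_0$ in its two variables, and let $n_{\pi,b}\leq M$ be the number of distinct roots of $\pi_0(\zeta_b,\cdot)$. Lemma~\ref{lem:disc} gives
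\begin{equation}\label{eq:ram}
\sum_{b\text{ good}}(n_\pi-n_{\pi,b})\leq2E_\pi(n_\pi-1).
\end{equation}
With \eqref{eq:small}, this yields $n_\pi-M<\frac25n_\pi$, that is, $n_\pi<5M/3$.

Let $b$ be good, and let $y'\neq y_b$ be a root of $Y(\zeta_b,y)$. Each $\pi(\zeta_b,y)$ vanishes to order at least $P_\pi$ at $y_b$. Since $y'$ has larger multiplicity than $y_b$ in $Y(\zeta_b,y)$, some $\pi_0(\zeta_b,\cdot)$ has a multiple root at $(y')^{P_\pi}$. Hence $\sum_\pi(n_\pi-n_{\pi,b})\geq M-1$. Summing over good $b$, and using \eqref{eq:ram}, \eqref{eq:small}, and $\sum_\pi E_\pi\leq E^+$, we obtain
$$
M-1<\frac25\Big(\frac{5M}3-1\Big).
$$
This gives $M<9/5$, a contradiction.
\end{proof}

\begin{rem}
The coefficient of $w^{m-1}$ in $\rho_{m-1}$ is, up to an additive constant, the polynomial of Hanson and Petridis \cite{HP}. Taking $e$ minimal is in the spirit of the order sequences of St\"ohr and Voloch \cite{SV}. Local identities at the points of the set are also central to the analysis of the extremal case over prime fields in \cite{Kal,CYY}. Cochrane, Cochrane, and Spencer \cite{CCS} exploit an identically vanishing specialization of a Stepanov polynomial in a different way, to study sumsets of subgroups of $\F_q^*$.
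\end{rem}

\begin{thebibliography}{99}

\bibitem{BEHW} R.~D. Baker, G.~L. Ebert, J.~Hemmeter, and A.~Woldar. Maximal cliques in the Paley graph of square order. \emph{J. Statist. Plann. Inference}, 56:33--38, 1996.

\bibitem{Ball} S.~Ball. The number of directions determined by a function over a finite field. \emph{J. Combin. Theory Ser. A}, 104:341--350, 2003.

\bibitem{Blo} A.~Blokhuis. On subsets of $GF(q^2)$ with square differences. \emph{Indag. Math.}, 46:369--372, 1984.

\bibitem{BBBSS} A.~Blokhuis, S.~Ball, A.~E. Brouwer, L.~Storme, and T.~Sz\H{o}nyi. On the number of slopes of the graph of a function defined on a finite field. \emph{J. Combin. Theory Ser. A}, 86:187--196, 1999.

\bibitem{BCCGX} M.~Boutros, I.~Cascudo, R.~Cramer, D.~van Gent, and C.~Xing. On exceptional cliques in matrix rings. arXiv:2608.24586.

\bibitem{CCS} A.~Cochrane, T.~Cochrane, and C.~Spencer. Stepanov's method and uniform sumset estimates in arbitrary finite fields. arXiv:2611.28533.

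\bibitem{CYY} A.~Cochrane, C.~H. Yip, and S.~Yoo. Additive decompositions of multiplicative subgroups via differential identities. arXiv:2608.02568.

\bibitem{CMP} B.~Csajb\'ok, G.~Marino, and V.~Pepe. On the maximum field of linearity of linear sets. \emph{Bull. Lond. Math. Soc.}, 56, 2024.

\bibitem{DSW} D.~Di Benedetto, J.~Solymosi, and E.~P. White. On the directions determined by a Cartesian product in an affine Galois plane. \emph{Combinatorica}, 41:755--763, 2021.

\bibitem{Dona} D.~Dona. Number of directions determined by a set in $\F_q^2$ and growth in $\mathrm{Aff}(\F_q)$. arXiv:1910.06752.

\bibitem{FST} S.~L. Fancsali, P.~Sziklai, and M.~Tak\'ats. The number of directions determined by less than $q$ points. arXiv:1407.5638.

\bibitem{HP} B.~Hanson and G.~Petridis. Refined estimates concerning sumsets contained in the roots of unity. \emph{Proc. Lond. Math. Soc.}, 122:353--358, 2021.

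\bibitem{Kal} A.~Kalmynin. On additive irreducibility of multiplicative subgroups. arXiv:2504.10202.

\bibitem{Moh} A.~Mohammadi. On the number of directions formed by Cartesian products in $\F_{p^2}^2$. arXiv:2605.15727.

\bibitem{Red} L.~R\'edei. \emph{Lacunary polynomials over finite fields}. North-Holland, 1973.

\bibitem{SV} K.-O. St\"ohr and J.~F. Voloch. Weierstrass points and curves over finite fields. \emph{Proc. Lond. Math. Soc.}, 52:1--19, 1986.

\bibitem{Szi99} P.~Sziklai. On subsets of $GF(q^2)$ with $d$th power differences. \emph{Discrete Math.}, 208/209:547--555, 1999.

\bibitem{Szi26} P.~Sziklai. Functions determining few directions: the final missing case. arXiv:2610.28002.

\bibitem{Szo} T.~Sz\H{o}nyi. Around R\'edei's theorem. \emph{Discrete Math.}, 208/209:557--575, 1999.

\bibitem{Yip1} C.~H. Yip. On the clique number of Paley graphs of prime power order. arXiv:2004.01175.

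\bibitem{Yip} C.~H. Yip. Exact values and improved bounds on the clique number of cyclotomic graphs. arXiv:2304.13213.

\bibitem{YipII} C.~H. Yip. Van Lint--MacWilliams' conjecture and maximum cliques in Cayley graphs over finite fields, II. arXiv:2505.04061.

\end{thebibliography}

\end{document}
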